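\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,esint}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}
\newcommand{\V}{\mathcal V}
\newcommand{\E}{\mathcal E}
\newcommand{\Co}{\mathcal C}
\newcommand{\m}{\mathfrak m}
\newcommand{\hG}{\widehat\Gamma}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title[A criterion for fine regularity]{Diffusion over ramified and finitely connected domains: a criterion for fine regularity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider a diffusion equation with measurable coefficients, unbounded lower-order terms, and mixed Dirichlet and inhomogeneous Robin conditions over a bounded finitely connected domain $\Omega\subseteq\mathbb R^2$ with a boundary measure $\mu$. We show that weak solutions satisfy global H\"older estimates in time and in the inner metric of $\Omega$ if and only if the $W^{1,s}$-norm controls the norms of $L^2(\Omega)$ and $L^2(\mu)$ on the energy space, for some $s<2$. No extension property, doubling condition, local Poincar\'e inequality or coercivity is assumed. We also determine exactly which Lebesgue exponents are allowed for the data, and exactly when the estimates hold in the Euclidean metric. This improves a continuity theorem of Silva-P\'erez and V\'elez-Santiago for the ramified domains of Achdou and Tchou. On those domains, with reflecting walls, the sharp condition for boundary data in $L^{\kappa}(0,T;L^q(\mu))$ is $1/\kappa+d/(2q)<d/2$, where $d$ is the dimension of the ramified boundary, and at the critical parameter the inner metric cannot be replaced by the Euclidean one.
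\end{abstract}
\maketitle

\section{Introduction and statements of main results}

\subsection{Bronchial trees and ramified domains}

Oxygen travels along a branching system of airways and is absorbed near its tips. Achdou and Tchou \cite{AT} model this system by a planar domain $\Omega_\tau$, a binary tree of hexagons whose size is multiplied by $\tau\in[1/2,\tau^*]$ at each generation, where $\tau^*\simeq0.593465$. Its boundary consists of a base, countably many walls, and a self-similar set $\Gamma^\infty$ of dimension $d=-\log2/\log\tau$. At $\tau=\tau^*$ different branches touch, and $\Omega_\tau$ is not an $H^1$-extension domain.

Silva-P\'erez and V\'elez-Santiago \cite{SV} study diffusion over $\Omega_\tau$ with a Robin condition on $\Gamma^\infty$ and a Dirichlet condition elsewhere. Their main result \cite[Theorem 3]{SV} asserts continuity on $[0,T]\times\overline\Omega_\tau$, under a coercivity condition, for interior data in $L^{\kappa_p}(L^p)$ and boundary data in $L^{\kappa_q}(L^q)$ with
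\begin{equation}\label{old}
\kappa_p,\kappa_q,p,q\in[2,\infty),\qquad \frac1{\kappa_p}+\frac1p<1,\qquad\frac1{\kappa_q}+\frac1{2q}<\frac12 .
\end{equation}
We strengthen continuity to H\"older continuity, remove coercivity, and identify all finitely connected domains and all exponents for which the stronger conclusion holds.

\subsection{Domains with rough boundary}

Throughout, $\Omega\subseteq\mathbb R^2$ is a bounded domain whose complement has finitely many components, none of them a point. By Koebe's theorem there is a conformal bijection $\varphi:G\to\Omega$, where $G$ is a bounded domain whose boundary $\hG$ consists of finitely many disjoint circles. We identify $\hG$ with the prime-end boundary of $\Omega$, and write $\psi=\varphi^{-1}$ and $\tilde v=v\circ\varphi$.

The Dirichlet part $D\subseteq\hG$ is a finite union of nondegenerate closed arcs; $D=\emptyset$ and $D=\hG$ are allowed. Put
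\begin{align*}
\V&=\{v\in H^1(\Omega):\tilde v\text{ has zero trace on }D\},\\
\Co&=\{v:\tilde v\text{ is Lipschitz on }\overline G\text{ and vanishes on }D\}.
\end{align*}
The space $\V$ carries the $H^1(\Omega)$-norm, and $\Co$ is dense in it. We fix a finite Borel measure $\mu\ge0$ on $\hG$ such that $\int|\tilde v|\,d\mu\le C\|v\|_\V$ on $\Co$. This is just what is needed for bounded boundary data to make sense. The trace extends to $\V$, and we denote it again by $v$. We write $\|\cdot\|_p$ and $\|\cdot\|_{p,\nu}$ for the norms of $L^p(\Omega)$ and $L^p(\nu)$. Our only hypothesis on $(\Omega,D,\mu)$ will be that, for some $s\in(1,2)$,
\begin{equation}\tag{E}
\|v\|_2+\|v\|_{2,\mu}\le C(\|v\|_s+\|\nabla v\|_s)\qquad\text{for all }v\in\V .
\end{equation}

The \emph{inner metric} $\rho(x,y)$ is the infimum of the diameters of the curves joining $x$ to $y$ in $\Omega$. Let $\rho_D(x)$ be the infimum of the diameters of the curves in $\Omega$ that start at $x$ and whose image under $\psi$ converges to a point of $D$; if $D=\emptyset$, then $\rho_D=\infty$. Let $C_D$ be the space of bounded, $\rho$-uniformly continuous functions that tend to $0$ as $\rho_D\to0$. For $0<\alpha\le1$, the norm $\|v\|_{(\alpha)}$ of the space $C_D^\alpha$ is the least $M$ such that
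\[
|v|\le M,\qquad |v|\le M\rho_D^\alpha,\qquad|v(x)-v(y)|\le M\rho(x,y)^\alpha .
\]

\subsection{The diffusion equation}

We study the problem formally given by
\begin{equation}\label{P}
\begin{cases}
u_t-\dv(A\nabla u+\theta u)+\eta\cdot\nabla u+\lambda u=f-\dv F&\text{in }(0,T)\times\Omega,\\
(A\nabla u+\theta u-F)\cdot n=(g-\beta u)\,\mu&\text{on }(0,T)\times(\hG\setminus D),\\
u=0\ \text{ on }(0,T)\times D,\qquad u(0)=u_0 .
\end{cases}
\end{equation}
All functions are real, and the coefficients do not depend on time. The matrix $A$ is bounded and measurable, and $A\xi\cdot\xi\ge\alpha_0|\xi|^2$ with $\alpha_0>0$. Set
\begin{align*}
\E(u,v)&=\int_\Omega\big[(A\nabla u+\theta u)\cdot\nabla v+(\eta\cdot\nabla u+\lambda u)v\big]dx+\int\beta uv\,d\mu,\\
\Phi(v)&=\int_\Omega(fv+F\cdot\nabla v)\,dx+\int gv\,d\mu .
\end{align*}
A \emph{weak solution} of \eqref{P} is a function $u\in C([0,T];L^2(\Omega))\cap L^2(0,T;\V)$ with $u(0)=u_0$ such that $\frac d{dt}\int_\Omega uv+\E(u,v)=\Phi(v)$ in the sense of distributions, for each $v\in\V$.

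\begin{definition}
Let $\nu$ be $dx$ or $\mu$. A pair $(\kappa,p)\in(1,\infty]^2$ is \emph{$\nu$-admissible} if there are $\ell>2p'$ and $a\in(1/\kappa,1)$ such that
\begin{equation}\label{adm}
\|v\|_{\ell,\nu}\le C\|v\|_\V^{1-a}\|v\|_2^a\qquad\text{for all }v\in\V .
\end{equation}
A number $p$ is $\nu$-admissible if $(\infty,p)$ is.
\end{definition}

Admissibility is an open condition, and under (E) all sufficiently large exponents are admissible (Proposition \ref{EtoSJ}). We assume that $|\theta|^2,|\eta|^2,\lambda\in L^{p_0}(\Omega)$ and $\beta\in L^{q_0}(\mu)$, where $p_0$ is $dx$-admissible and $q_0$ is $\mu$-admissible. There are no sign conditions.

Global regularity for Robin problems on Lipschitz domains is due to Nittka \cite{N1,N2}. For mixed problems on rougher sets, see Disser, ter Elst and Rehberg \cite{DER} and B\"ohnlein, Ciani and Egert \cite{BCE}. David, Decio, Engelstein, Mayboroda and Michetti \cite{DDEMM}, and then Wang, Yang and Yang \cite{WYY}, proved H\"older continuity for the elliptic Robin problem on one-sided NTA domains. Gyrya and Saloff-Coste \cite{GS} obtained the parabolic Harnack inequality for the Neumann problem on inner uniform domains. These works hold in every dimension, but they rely on scale-invariant geometry near the Neumann or Robin boundary. Lancia and V\'elez-Santiago \cite{LV} recently proved boundedness on extension domains and on some other irregular domains; in the plane their range of exponents is again \eqref{old}. Beyond scale-invariant geometry there are Maz'ya's capacitary methods \cite{Ma}, the Feller property on certain cusped domains \cite{FT}, and conformal methods for the Neumann Laplacian, as in \cite{BCM} and in work of K. Matsuura on domains with a H\"older continuous Riemann map. We know of no earlier necessary and sufficient condition on the domain for global H\"older estimates in this setting.

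\subsection{Main results}

We begin with the stationary problem.

\begin{theorem}\label{T1}
Assume \textup{(E)}. Let $f,|F|^2\in L^p(\Omega)$ and $g\in L^q(\mu)$, where $p$ is $dx$-admissible and $q$ is $\mu$-admissible. There are $\alpha,C>0$, independent of the data, such that every $u\in\V$ with $\E(u,\cdot)=\Phi$ satisfies
\[
\|u\|_{(\alpha)}\le C\big(\|u\|_2+\|f\|_p+\|F\|_{2p}+\|g\|_{q,\mu}\big).
\]
If the homogeneous problem has only the zero solution, then the problem is uniquely solvable and $\|u\|_2$ can be omitted.
\end{theorem}

Let $L$ be the operator on $L^2(\Omega)$ associated with $\E$. The next result leads from the stationary problem to the time-dependent one.

\begin{theorem}\label{T2}
Assume \textup{(E)}. There are $\alpha,m,C>0$ such that $\|e^{-tL}v\|_{(\alpha)}\le Ct^{-m}\|v\|_2$ for $0<t\le1$. Moreover, $e^{-tL}$ restricts to a compact $C_0$-semigroup on $C_D$.
\end{theorem}

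For time-dependent data put
\[
\|\Phi\|_T=\|f\|_{L^{\kappa_p}(0,T;L^p(\Omega))}+\|F\|_{L^{2\kappa_p}(0,T;L^{2p}(\Omega))}+\|g\|_{L^{\kappa_q}(0,T;L^q(\mu))}.
\]
The following theorem and its converse, Theorem \ref{T4}, form our main result.

\begin{theorem}\label{T3}
Assume \textup{(E)}. Let $(\kappa_p,p)$ be $dx$-admissible, let $(\kappa_q,q)$ be $\mu$-admissible, and let $\|\Phi\|_T<\infty$. Then \eqref{P} has a unique weak solution for each $u_0\in L^2(\Omega)$, and the following hold.
\begin{enumerate}
\item[(a)] For each $\alpha'\in(0,1]$ there are $\alpha,C>0$, independent of the data, such that
\begin{equation}\label{H}
\sup_{0\le t\le T}\|u(t)\|_{(\alpha)}+\sup_{0\le t'<t\le T}\frac{\|u(t)-u(t')\|_\infty}{(t-t')^\alpha}\le C\big(\|u_0\|_{(\alpha')}+\|\Phi\|_T\big).
\end{equation}
\item[(b)] On $[T_1,T]$ with $T_1>0$, the same estimate holds with $\|u_0\|_2$ in place of $\|u_0\|_{(\alpha')}$.
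\item[(c)] If $u_0\in C_D$, then $u\in C([0,T];C_D)$ and $\sup|u|\le C(\|u_0\|_\infty+\|\Phi\|_T)$.
\end{enumerate}
\end{theorem}

A crosscut $\sigma$ of small diameter cuts off a small part $P(\sigma)$ of $\Omega$, its \emph{pocket}. The pocket is \emph{free} if it does not touch $D$; precise definitions are in Section \ref{s2}. Consider the following conditions, each required for some $\ell>2$, $a\in(0,1)$, $\gamma\in(0,1]$:
\begin{gather}
\|v\|_\ell+\|v\|_{\ell,\mu}\le C\|v\|_\V^{1-a}\|v\|_2^a\quad\text{for all }v\in\V;\tag{S}\\
\diam P(\sigma)\le C(\diam\sigma)^\gamma\quad\text{for all free pockets};\tag{J}\\
\min\{\rho(x,y),\rho_D(x)\}\le C|x-y|^\gamma\quad\text{for all }x,y\in\Omega.\tag{W}
\end{gather}
By the \emph{model problem} we mean the one with form $\E_0(u,v)=\int_\Omega(\nabla u\cdot\nabla v+uv)$, with bounded $f$ and $g$, and with $F=0$ and $u_0=0$.

\begin{theorem}\label{T4}
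\textup{(a)} The following are equivalent.
\begin{enumerate}
\item[(i)] Condition \textup{(E)} holds.
\item[(ii)] Conditions \textup{(S)} and \textup{(J)} hold.
\item[(iii)] For some $\alpha>0$ and $p\in(1,\infty)$, the solutions of the stationary model problem satisfy $\|u\|_{(\alpha)}\le C(\|f\|_p+\|g\|_{p,\mu})$.
\item[(iv)] For some $\alpha>0$ and $\kappa_p,\kappa_q,p,q\in(1,\infty)$, the solutions of the time-dependent model problem satisfy \eqref{H}.
\end{enumerate}
\textup{(b)} Assume \textup{(E)} and let $\kappa_p,\kappa_q,p,q\in(1,\infty]$. The model problem satisfies \eqref{H} for some $\alpha>0$ if and only if $(\kappa_p,p)$ is $dx$-admissible and $(\kappa_q,q)$ is $\mu$-admissible.

\noindent\textup{(c)} Each of \textup{(iii)}, \textup{(iv)} holds with the Euclidean norm of $C^{0,\alpha}(\overline\Omega)$ in place of $\|\cdot\|_{(\alpha)}$ if and only if \textup{(E)} and \textup{(W)} hold. In that case Theorems \ref{T1}--\ref{T3} give continuity and H\"older continuity on $\overline\Omega$.
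\end{theorem}

For the bronchial tree everything can be made explicit.

\begin{theorem}\label{T5}
Let $\Omega=\Omega_\tau$ with $\tau\in[1/2,\tau^*]$, and let $\mu$ be the self-similar measure of $\Gamma^\infty$. For every $D$, condition \textup{(E)} holds, all $p_0,q_0>1$ are admissible, and Theorem \ref{T3} applies whenever
\begin{equation}\label{new}
\kappa_p,\kappa_q,p,q\in(1,\infty],\qquad\frac1{\kappa_p}+\frac1p<1,\qquad\frac1{\kappa_q}+\frac d{2q}<\frac d2 .
\end{equation}
\begin{enumerate}
\item[(a)] The problem of \cite{SV} is the case $D=\hG$. In this case $\beta$ and $g$ have no effect, \textup{(W)} holds, and $C_D=\{v\in C(\overline\Omega):v|_{\partial\Omega}=0\}$.
\item[(b)] Let $D$ be empty or the base, so that the walls reflect. Then \eqref{new} is necessary for \eqref{H} in the model problem. If $\tau<\tau^*$, then \textup{(W)} holds. If $\tau=\tau^*$, then for any coefficients there is $f\in C_c^\infty(\Omega)$ such that the solution with $u_0=0$, $F=0$, $g=0$ has $u(t)\notin C(\overline\Omega)$ for some $t$.
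\end{enumerate}
\end{theorem}

\begin{remark}
(a) The range \eqref{new} contains \eqref{old}, and its last inequality is strictly weaker when $\tau>1/2$, because then $d>1$. Theorems \ref{T3}(b) and \ref{T5}(a) show that \cite[Theorems 2 and 3]{SV} need the additional hypothesis $u_0|_{\partial\Omega}=0$ for continuity at $t=0$. The problem posed there is in effect a Dirichlet problem; the Robin condition is active in case (b).

(b) Every bounded planar domain whose boundary is locally a $C^{0,\gamma}$ graph satisfies (W), and satisfies (E) with $\mu=0$, by the classical embedding $W^{1,s}\hookrightarrow L^2$ for $1/s-1/2<\gamma/(1+\gamma)$. So the Neumann and mixed problems have solutions that are H\"older continuous on $\overline\Omega$ for all such domains.

(c) Condition (J) does not follow from (S). Attach to one side of the unit square disjoint square rooms of side $2^{-n}$, $n\ge2$, through centred windows of width $2^{-n^2}$, and take $D=\emptyset$, $\mu=0$. Chaining through $O(n^2)$ dyadic half-annuli bounds the mean of $v$ over the $n$-th room by $Cn\|v\|_\V$. Hence $\V\hookrightarrow L^\ell$ for every finite $\ell$, but (J) fails.

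(d) Our method is two-dimensional, and we do not determine the best $\alpha$.
\end{remark}

The main new tool is Lemma \ref{split}. In any small disc it splits a function into a uniformly small part and a part that extends to all of $\Omega$ at no cost in energy. The second part inherits global level-set inequalities from the equation, so a global Sobolev inequality does the work usually done by local ones. The idea that connectedness of a planar Neumann boundary forces energy decay comes from Bonnet's monotonicity formula \cite{Bo}; see also \cite{CL}. We also use Widman's hole filling \cite{Wi}, the truncation methods of \cite{St,LSU}, and iteration of the resolvent as in \cite{N1}.

\subsection{Organization of the paper}

Section \ref{s2} collects preliminaries. Section \ref{s3} contains the geometry, including the splitting lemma and the inequalities for $\Omega_\tau$. Section \ref{s4} proves Theorem \ref{T1}, Section \ref{s5} proves Theorems \ref{T2} and \ref{T3}, and Section \ref{s6} proves Theorems \ref{T4} and \ref{T5}. The positive constants $c,C$ and the small positive exponents $b,\delta$ may change from line to line.

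\section{Basic preliminaries}\label{s2}

\subsection{Function spaces and pockets}

The density of $\Co$ in $\V$ follows from the corresponding fact in the smooth domain $G$, by truncation, conformal invariance of the Dirichlet integral, and dominated convergence. In the same way, $\V=H^1_0(\Omega)$ if $D=\hG$. The space $\V$ is stable under multiplication by Lipschitz functions on $\mathbb R^2$, and under composition with Lipschitz functions $h$ with $h(0)=0$. If $v_n\in\Co$ and $v_n\to v$ in $\V$, then $h(v_n)\rightharpoonup h(v)$. So the trace commutes with $h$. In particular, it preserves order and does not increase the supremum norm.

\begin{lemma}\label{unif}
The map $\psi:(\Omega,\rho)\to G$ is uniformly continuous.
\end{lemma}

\begin{proof}
Otherwise $\varphi$ tends to a constant along a sequence of arcs in $G$ with diameters bounded below. Passing to subarcs, we may assume that they lie in one Jordan domain $G\cap B(\xi,c)$. Koebe's lemma \cite[Chapter 9]{Po} says that a bounded holomorphic function with this property is constant, a contradiction.
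\end{proof}

A \emph{crosscut} is an open Jordan arc $\sigma\subseteq\Omega$ whose ends converge to points of $\partial\Omega$, possibly equal. By Lemma \ref{unif}, the ends of $\psi(\sigma)$ converge in $\hG$, and there is $r_0>0$ such that the following holds when $\diam\sigma\le r_0$. The two endpoints lie on one circle, the shorter closed arc $I$ between them (possibly a point) is shorter than every component of $D$, and $\psi(\sigma)\cup I$ bounds a Jordan domain contained in $G$. The image of this domain under $\varphi$ is the pocket $P(\sigma)$. It is free if $I\cap D=\emptyset$. We record three consequences.
\begin{enumerate}
\item[(P1)] $\Omega\cap\partial P(\sigma)=\sigma$, and $P(\sigma)$ lies on exactly one side of $\sigma$. If $P(\sigma)$ is free and $\zeta$ is Lipschitz on $\mathbb R^2$ and zero on $\sigma$, then $\zeta\one_{P(\sigma)}\in\V$.
\item[(P2)] If $P(\sigma)$ is not free, then an endpoint of $\psi(\sigma)$ belongs to $D$.
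\item[(P3)] As $\diam\sigma\to0$, we have $\diam\psi(P(\sigma))\to0$ uniformly. Hence $|P(\sigma)|\to0$ uniformly, since $\varphi'\in L^2(G)$.
\end{enumerate}

\begin{lemma}\label{approx}
\textup{(a)} If $v\in\V$ and $|v(x)-v(y)|\le M\rho(x,y)^\alpha$, then $|v|\le M\rho_D^\alpha$.

\textup{(b)} Let $v\in C_D$ satisfy $|v(x)-v(y)|\le\varepsilon+M\rho(x,y)$. Then there is $v^\sharp\in\V\cap C_D$ with $|v^\sharp|\le|v|$, $|v-v^\sharp|\le2\varepsilon$ and $|\nabla v^\sharp|\le M$.
\end{lemma}

In (b), for every $\varepsilon>0$ some $M$ will do. If $\|v\|_{(\alpha)}\le1$, one can take $\varepsilon=r^\alpha$ and $M=r^{\alpha-1}$ for any $r>0$.

\begin{proof}
(a) Let $K$ be a curve starting at $x$ such that $\psi(K)$ converges to $\xi\in D$. For almost every small $t$, the arc $G\cap\partial B(\xi,t)$ has an endpoint in $D$ at which $\tilde v$ tends to zero. If $o(t)$ is the oscillation of $\tilde v$ on this arc, then $\int_0^co(t)^2\,dt/t\le C\|\nabla v\|_2^2$. All these arcs meet $\psi(K)$, so $\inf_K|v|=0$. Thus $|v(x)|\le M(\diam K)^\alpha$.

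(b) The function $h(x)=\inf_y\,(v(y)+M\rho(x,y))$ is $M$-Lipschitz for $\rho$, and $v-\varepsilon\le h\le v$. Put $v^\sharp=(|h|-\varepsilon)^+\operatorname{sgn}h$. The three bounds follow. Since $\varphi'\in L^1(G)$, a short inner normal segment at almost every $\xi\in D$ has a rectifiable image. Along this image $\rho_D\to0$, and so $v^\sharp\to0$. Hence $v^\sharp\in\V$.
\end{proof}

\subsection{Known analytical results}

\begin{lemma}[see {\cite[Lemme 4.1]{St}}]\label{stamp}
Let $\phi\ge0$ be nonincreasing on $[k_0,k_1]$, let $\varepsilon>0$, and suppose that
\[
\phi(h)\le\Big(\frac M{h-k}\Big)^{2+2\varepsilon}\phi(k)^{1+\varepsilon}\qquad(k_0\le k<h\le k_1).
\]
If $k_1-k_0\ge2^{1+1/\varepsilon}M\phi(k_0)^{\varepsilon/(2+2\varepsilon)}$, then $\phi(k_1)=0$.
\end{lemma}

\begin{lemma}[Gehring, Giaquinta--Modica; see {\cite[Chapter V]{Gi}}]\label{gehring}
Let $h\in L^2(\mathbb R^2)$ and $H\in L^{1+\varepsilon}(\mathbb R^2)$ be nonnegative, supported in a fixed disc, and of norm at most $M$. Suppose that
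\[
\fint_Bh^2\le M\Big(\fint_{2B}h\Big)^2+M\fint_{2B}H
\]
for all discs $B$ of radius at most $1/M$. Then $\|h\|_{L^{2+\delta}}\le C$, where $\delta,C>0$ depend only on $M$, $\varepsilon$ and the fixed disc.
\end{lemma}

\section{The domains: geometry \& properties}\label{s3}

\subsection{Embeddings and the size of pockets}

By H\"older's inequality, (S) gives
\begin{equation}\label{small}
\|v\|_2\le C|\{v\ne0\}|^b\|v\|_\V\quad(v\in\V),\qquad\text{so}\qquad\|v\|_\V\le2\|\nabla v\|_2\ \text{ if }|\{v\ne0\}|\le c .
\end{equation}
The arguments of this subsection adapt those of \cite{BK,HKT}.

\begin{lemma}\label{area}
If \textup{(S)} holds and $|P(\sigma)|\le C(\diam\sigma)^b$ for all free pockets with $\diam\sigma$ small, then \textup{(J)} holds.
\end{lemma}

\begin{proof}
Let $y\in P=P(\sigma)$, $R=\dist(y,\sigma)$ and $\phi(t)=|P\cap B(y,t)|$. For $t\le R$, apply (S) to $\one_P\,(1-|x-y|/t)^+$ to get $\phi(t)\ge ct^2\phi(t/2)^{2/\ell}$. Since $\phi(t)=\pi t^2$ for small $t$, iteration gives $|P|\ge\phi(R)\ge cR^{2\ell/(\ell-2)}$. Thus $R$ is bounded by a constant times a positive power of $\diam\sigma$.
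\end{proof}

For a free pocket $P=P(\sigma)$, with $r=\diam\sigma$ and $x_0\in\sigma$, we shall use the function
\begin{equation}\label{vs}
v_\sigma=\one_P\min\{1,(|x-x_0|-r)^+/r\}\in\V .
\end{equation}
It equals $1$ on $P\setminus B(x_0,2r)$, and $|\nabla v_\sigma|\le r^{-1}\one_{B(x_0,2r)}$.

\begin{prop}\label{EtoSJ}
Condition \textup{(E)} implies \textup{(S)} and \textup{(J)}.
\end{prop}

\begin{proof}
For $v\in\Co$, apply (E) to $|v|^{2/s}$. By H\"older's inequality the right side is at most $C\|v\|_\V\|v\|_2^{2/s-1}$. This gives (S) with $\ell=4/s$ and $a=1-s/2$. Applied to $v_\sigma$, (E) gives $|P|^{1/2}\le C(r+|P|^{1/s}+r^{2/s-1})$. By (P3), the term $|P|^{1/s}$ is absorbed for small $r$. Now use Lemma \ref{area}.
\end{proof}

\subsection{A splitting lemma}

We extend gradients by zero outside $\Omega$. For $u\in\V$ and a disc $B=B(x_0,r)$ with arbitrary centre, put $\Lambda_B=r^{-1}\int_{2B\setminus B}|\nabla u|\,dx$.

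\begin{lemma}\label{split}
Assume \textup{(S)} and \textup{(J)}. There is $r_1>0$ such that for all $u\in\V$ and all $B=B(x_0,r)$ with $r\le r_1$ there are $w,z\in\V$ and measurable $\chi_1,\chi_2:\Omega\to[0,1]$ satisfying:
\begin{enumerate}
\item[(a)] $\nabla w=\chi_1\nabla u$ and $\nabla z=\chi_2\nabla u$;
\item[(b)] $\chi_1+\chi_2=1$ in $\Omega\cap B$, and $\chi_1=0$ outside $2B$;
\item[(c)] $|z|\le\Lambda_B$, and $w=0$ outside $B(x_0,Cr^\gamma)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Take $4r_1$ smaller than $r_0$ and than the diameters of $\Omega$ and of its complementary components.

\emph{Step 1: the function $z$.} Assume first that $u\in\Co$. Choose a concentric disc $B'$ between $B$ and $2B$, with boundary $S$, such that the total variation of $u$ along $\Omega\cap S$ is at most $\Lambda_B$. The set $Z=u(\Omega\cap S)$ is a countable union of intervals, and $|Z|\le\Lambda_B$. Put
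\[
z=\int_0^u\one_Z(t)\,dt,\qquad v=u-z,\qquad\chi_2=\one_Z(u),\qquad\chi_1=\one_{B'}(1-\chi_2).
\]
Then $z,v\in\Co$, $|z|\le\Lambda_B$ and $\nabla z=\chi_2\nabla u$. Moreover, $v$ is constant on each component of $\Omega\cap S$.

\emph{Step 2: the function $w$.} If $S\subseteq\Omega$, then $B'\subseteq\Omega$, and we take $w=\one_{B'}(v-v|_S)$. Otherwise the components of $\Omega\cap S$, if any, are crosscuts $\sigma_j$. Let $c_j=v|_{\sigma_j}$ and $P_j=P(\sigma_j)$. Put $\epsilon_j=1$ if $P_j$ adjoins $\sigma_j$ from outside $B'$, and $\epsilon_j=-1$ if it does so from inside. Define, almost everywhere in $\Omega$,
\[
w=\one_{B'}v+\sum_j\epsilon_jc_j\one_{P_j}.
\]
The pockets may be nested. However, if there are infinitely many, then $\diam\sigma_j\to0$, so $\diam\psi(P_j)\to0$. The closure of each $\psi(P_j)$ meets $\hG$. Hence the sum is locally finite in $\Omega$.

Near a point of $\Omega\setminus S$ the sum is constant. Near a point of $\sigma_j$, the choice of $\epsilon_j$ makes $w$ equal to $\one_{B'}(v-c_j)$ plus a constant. Therefore $w$ is locally Lipschitz and $\nabla w=\one_{B'}\nabla v=\chi_1\nabla u$. In particular $|\nabla\tilde w|\le|\nabla\tilde u|$, so $\tilde w$ is Lipschitz on $\overline G$.

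By (P2), $c_j=0$ unless $P_j$ is free. So (J) gives the assertion about the support of $w$. Let $\xi$ be a point in the relative interior of $D$. For free $P_j$, the closures of the sets $\psi(P_j)$ miss $\xi$ and meet $\hG\setminus D$, and their diameters tend to zero. Thus a neighbourhood of $\xi$ misses all of them, and there $|\tilde w|\le|\tilde v|$. It follows that $\tilde w=0$ on $D$, that is, $w\in\Co$.

\emph{Step 3: general $u$.} Take $u_n\in\Co$ with $u_n\to u$ in $\V$, and construct $w_n,z_n,\chi_{1,n},\chi_{2,n}$. The $z_n$ are bounded in $\V$, and so are the $w_n$, by \eqref{small}, if $r_1$ is small. Along a subsequence, $w_n$ and $z_n$ converge weakly in $\V$, and $\chi_{i,n}$ converges weakly$^*$ in $L^\infty$. Since $\nabla u_n\to\nabla u$ strongly, (a)--(c) pass to the limit.
\end{proof}

Let $0\le\zeta\le1$ equal $1$ on $B$ and $0$ outside $2B$, with $|\nabla\zeta|\le1/r$, and put $v_B=w+\zeta z\in\V$. Then $\nabla v_B=(\chi_1+\zeta\chi_2)\nabla u+z\nabla\zeta$. Since $\Lambda_B^2\le3\pi\int_{2B\setminus B}|\nabla u|^2$, we obtain
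\begin{gather}
v_B=0\text{ outside }B(x_0,Cr^\gamma),\quad\nabla v_B=0\text{ outside }2B,\quad\|\nabla v_B\|_2^2\le C\int_{2B}|\nabla u|^2,\label{vB}\\
\alpha_0\int_B|\nabla u|^2\le C\Lambda_B^2+\int_\Omega A\nabla u\cdot\nabla v_B .\label{cacc}
\end{gather}

\subsection{Embedding and trace inequalities over ramified domains}\label{ram}

We use the following facts from \cite{AT}; see also \cite[Section 3]{SV}. There are an open hexagon $Y$ and two similitudes $G_1,G_2$ of ratio $\tau$. For a finite word $\omega$ in the letters $1,2$, let $G_\omega$ be the corresponding composition. The hexagons $Y_\omega=G_\omega(Y)$ are disjoint, and the simply connected domain $\Omega=\Omega_\tau$ is obtained by gluing each of them along its base to its parent $Y_{\omega^-}$. The set $\Gamma^\infty$ is the attractor of $G_1,G_2$, and its self-similar measure is the image of the uniform Bernoulli measure on infinite words. If $\tau<\tau^*$, then $\Omega$ is an $(\epsilon,\delta)$-domain, so $\rho(x,y)\le C|x-y|$. If $\tau=\tau^*$, then $G_1(\Gamma^\infty)\cap G_2(\Gamma^\infty)\ne\emptyset$.

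The nested subtrees $G_\omega(\Omega)$ along an infinite word define a prime end. This depends continuously on the word by Lemma \ref{unif}, and different words give different prime ends, because their subtrees are eventually disjoint. In this way $\mu$, $\beta$ and $g$ are carried to $\hG$. The trace of $v\in\Co$ is the limit, along the word, of the means $v_\omega$ of $v$ over $Y_\omega$. A subtree of generation $n$ has area $\tau^{2n}|\Omega|$ and carries $\mu$-mass $2^{-n}=\tau^{nd}$.

Let $\zeta_\omega$ equal $\min\{x_2,1\}\circ G_\omega^{-1}$ on $Y_\omega$, one on $G_\omega(\Omega)\setminus Y_\omega$, and zero elsewhere. Here the base of $Y$ lies on $\{x_2=0\}$ and its children are attached in $\{x_2\ge1\}$. Thus $\zeta_\omega$ is Lipschitz for $\rho$ with constant $\tau^{-|\omega|}$.

\begin{prop}\label{tree}
On $\Omega_\tau$, condition \textup{(E)} holds, and the pairs in \eqref{new} are admissible. If $D$ is empty or the base, no other pairs are admissible.
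\end{prop}

\begin{proof}
Let $v\in\Co$, and let $1<s\le2\le\ell<\infty$ satisfy $e:=d/\ell+1-2/s>0$. For $|\omega|=n\ge1$, the rescaled Sobolev--Poincar\'e inequality gives
\[
|v_\omega-v_{\omega^-}|+\tau^{-2n/\ell}\|v-v_\omega\|_{L^\ell(Y_\omega)}\le C\tau^{n(1-2/s)}\|\nabla v\|_{L^s(Y_\omega\cup Y_{\omega^-})}.
\]
Consider the function equal to $v_\omega-v_{\omega^-}$ on each subtree of generation $n$ and zero elsewhere. As $\ell\ge s$ and $d<2$, its norms in $L^\ell(\Omega)$ and $L^\ell(\mu)$ are at most $C\tau^{ne}\|\nabla v\|_s$. The same bound holds for $\sum_{|\omega|=n}(v-v_\omega)\one_{Y_\omega}$ in $L^\ell(\Omega)$. Summing over $n$ gives $\|v\|_\ell+\|v\|_{\ell,\mu}\le C\|v\|_{W^{1,s}}$.

With $\ell=2$ and $s$ near $2$, this is (E). With $s=2$ it gives $\V\hookrightarrow L^\ell(\Omega)$ for all finite $\ell$, and hence \eqref{adm} for $dx$ with every $a<2/\ell$. If we start the summation at generation $n$ and use $|v_\omega|\le C\tau^{-n}\|v\|_{L^2(Y_\omega)}$, we get
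\[
\|v\|_{\ell,\mu}\le C\tau^{nd/\ell}\big(\|\nabla v\|_2+\tau^{-n}\|v\|_2\big).
\]
The choice $\tau^n\simeq\|v\|_2/\|v\|_\V$ gives \eqref{adm} for $\mu$ with $a=d/\ell$. Letting $\ell$ decrease to $2p'$ or $2q'$ proves admissibility under \eqref{new}.

Conversely, concentrating interior bump functions force $a\le2/\ell$ for $dx$. For $\mu$, the relations $\|\zeta_\omega\|_\V\simeq1$, $\|\zeta_\omega\|_2\simeq\tau^n$ and $\|\zeta_\omega\|_{\ell,\mu}=\tau^{nd/\ell}$ force $a\le d/\ell$.
\end{proof}

\section{The elliptic problem}\label{s4}

In this section (E) holds, and therefore so do (S) and (J).

\subsection{Existence of weak solutions}

By H\"older's inequality and \eqref{adm}, the form $\E$ is bounded, and the lower-order terms in $\E(v,v)$ are at most $C\|v\|_\V^{2-a}\|v\|_2^a$ in absolute value. Hence
\begin{equation}\label{gard}
\E(v,v)\ge c\|v\|_\V^2-C\|v\|_2^2 .
\end{equation}
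The embedding $\V\hookrightarrow L^2(\Omega)$ is compact, by Rellich's theorem on subdomains and the $L^\ell$-bound in (S). So the Fredholm alternative applies, and the last sentence of Theorem \ref{T1} follows from the rest.

\subsection{Global and local estimates}

Decreasing the exponents, we may assume that $p=p_0$ and $q=q_0$. Fix $\varepsilon,a>0$ such that
\begin{equation}\label{sob}
\|v\|_{(2+2\varepsilon)p'}+\|v\|_{(2+2\varepsilon)q',\mu}\le C\|v\|_\V^{1-a}\|v\|_2^a .
\end{equation}
For $v\in\V$ and $k\ge0$, write $v_k=(v-k)^+$ and $\m(v)=|\{v\ne0\}|^{1/p'}+\mu(\{v\ne0\})^{1/q'}$. Chebyshev's inequality gives
\begin{equation}\label{cheb}
\m(v_h)\le\Big(\frac{C\|v_k\|_\V}{h-k}\Big)^{2+2\varepsilon}\qquad(h>k\ge0),
\end{equation}
and H\"older's inequality gives, for data of norm at most one,
\begin{equation}\label{data}
|\Phi(v)|+|\E(1,v)|\le C\m(v)^{1/2}\|v\|_\V .
\end{equation}
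Here $\E(1,v)=\int_\Omega(\theta\cdot\nabla v+\lambda v)+\int\beta v\,d\mu$. From now on $u$ is a solution with $\|u\|_2+\|f\|_p+\|F\|_{2p}+\|g\|_{q,\mu}\le1$. By \eqref{gard}, $\|u\|_\V\le C$.

\begin{lemma}\label{glob}
We have $\|u\|_\infty\le C$, and for all $v\in\V$,
\begin{equation}\label{red}
\Big|\int_\Omega A\nabla u\cdot\nabla v\Big|\le C\min\big\{\m(v)^{1/2},\,|\{v\ne0\}|^b\big\}\|v\|_\V .
\end{equation}
\end{lemma}

\begin{proof}
Let $k\ge k_0\ge1$. By \eqref{cheb}, $\m(u_k)\le Ck_0^{-2-2\varepsilon}$. We have $\E(u_k,u_k)=\Phi(u_k)-k\E(1,u_k)$. For large $k_0$, \eqref{small} absorbs the last term of \eqref{gard}, and \eqref{data} yields $\|u_k\|_\V\le Ck\,\m(u_k)^{1/2}$. By \eqref{cheb}, Lemma \ref{stamp} applies to $\m(u_k)$ on $[k_0,2k_0]$ with $M=Ck_0$, provided $k_0\ge Ck_0^{1-\varepsilon}$. Thus $u\le2k_0$ for a fixed large $k_0$, and the same holds for $-u$.

Next let $v\in\Co$ and test the equation with $uv^2$. By \eqref{sob}, the $L^2$-norms of $vF$, $v\theta$ and $v\eta$ are at most $C\|v\|_\V$. Likewise, the integrals of $v^2$ against $(|f|+|\lambda|)dx$ and $(|g|+|\beta|)d\mu$ are at most $C\|v\|_\V^2$. As $u$ is bounded, we get
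\[
\alpha_0\|v\nabla u\|_2^2\le C\|v\|_\V\big(\|v\nabla u\|_2+\|v\|_\V\big).
\]
So $\|v\nabla u\|_2\le C\|v\|_\V$, and by density this holds for all $v\in\V$. It follows that $\int|\eta||\nabla u||v|\le C\|\eta\|_{2p}|\{v\ne0\}|^{1/(2p')}\|v\|_\V$. Estimating the other terms of the equation by H\"older's inequality, we find
\[
\Big|\int_\Omega A\nabla u\cdot\nabla v\Big|\le C|\{v\ne0\}|^{1/(2p')}\|v\|_\V+C\|v\|_{q',\mu}.
\]
The last term is at most $C\m(v)^{1/2}\|v\|_\V$. By \eqref{sob} and \eqref{small}, it is also at most $C|\{v\ne0\}|^b\|v\|_\V$.
\end{proof}

\begin{lemma}\label{morrey}
For all $x_0\in\mathbb R^2$ and $r>0$, we have $e(r):=\int_{B(x_0,r)}|\nabla u|^2\le Cr^{2\delta}$.
\end{lemma}

\begin{proof}
For small $r$, \eqref{small} and \eqref{vB} give $\|v_B\|_\V\le C$ and $|\{v_B\ne0\}|\le Cr^{2\gamma}$. Hence \eqref{cacc} and \eqref{red} give $e(r)\le C(e(2r)-e(r))+Cr^b$. So $e(r)\le\frac C{C+1}e(2r)+r^b$. Iterate this and use $\|\nabla u\|_2\le C$.
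\end{proof}

\subsection{An oscillation result}

\begin{lemma}\label{osc}
There is $\alpha>0$ such that, for every disc $B$ of small radius $r$, the essential oscillation of $u$ on each component of $\Omega\cap B$ is at most $Cr^\alpha$.
\end{lemma}

\begin{proof}
Take $w,z$ from Lemma \ref{split}. The function $u-w-z$ is constant on each component of $\Omega\cap B$. By Lemma \ref{morrey} and \eqref{small}, $\|z\|_\infty+\|w\|_\V\le Cr^\delta$. It remains to bound $w$ uniformly.

For $k\ge0$ we have $\nabla w_k=\one_{\{w>k\}}\chi_1\nabla u$. Since $\chi_1^2\le\chi_1$, \eqref{red} gives
\[
\alpha_0\|\nabla w_k\|_2^2\le\int_\Omega A\nabla u\cdot\nabla w_k\le C\m(w_k)^{1/2}\|w_k\|_\V .
\]
By \eqref{small}, $\|w_k\|_\V\le C\m(w_k)^{1/2}$. Now \eqref{cheb} and Lemma \ref{stamp} show that, for every $k>0$,
\[
w\le k+C\m(w_k)^{\varepsilon/(2+2\varepsilon)}\le k+C(\|w\|_\V/k)^\varepsilon .
\]
Take $k=r^{\delta/2}$, and argue in the same way with $-u$ and $-w$.
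\end{proof}

\subsection{Proof of Theorem \ref{T1}}

By Lemma \ref{osc}, $u$ has a continuous representative. If $\rho(x,y)<r$, then $x$ and $y$ lie in one component of $\Omega\cap B(x,r)$. Lemmas \ref{glob} and \ref{osc} therefore give $|u|\le C$ and $|u(x)-u(y)|\le C\rho(x,y)^\alpha$. Lemma \ref{approx}(a) completes the proof.\hfill$\square$

\section{The diffusion equation}\label{s5}

\subsection{Solvability and boundedness}

By \eqref{gard}, $-L$ generates an analytic semigroup on $L^2(\Omega)$. This subsection uses only the admissibility of the exponents, and not (J).

\begin{lemma}\label{bdd}
For admissible $(\kappa_p,p)$ and $(\kappa_q,q)$, problem \eqref{P} has a unique weak solution, and
\[
\|u(t)\|_\infty\le C\big(\|u_0\|_\infty+t^\delta\|\Phi\|_T\big)\qquad(0\le t\le T).
\]
\end{lemma}

\begin{proof}
By openness we may assume that the exponents of the data are finite. Let $(\kappa_i,p_i,\nu_i)$ run over $(\kappa_p,p,dx)$, $(\kappa_q,q,\mu)$, $(\infty,p_0,dx)$ and $(\infty,q_0,\mu)$. Put $\|v\|_{Q_t}^2=\sup_{[0,t]}\|v\|_2^2+\int_0^t\|v\|_\V^2$. Raise \eqref{adm} to the power $2/(1-a)$, which exceeds $2\kappa_i'$, and integrate in time. For some $\varepsilon>0$ this gives
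\begin{equation}\label{psob}
\|v\|_{L^{(2+2\varepsilon)\kappa_i'}(0,t;L^{(2+2\varepsilon)p_i'}(\nu_i))}\le C\|v\|_{Q_t}\qquad(0<t\le T).
\end{equation}

\emph{Step 1: solvability.} By \eqref{psob}, $\int_0^t|\Phi(v)|\le C\|\Phi\|_T\|v\|_{Q_t}$. For bounded data, Lions' theorem gives a solution with $u_t\in L^2(0,T;\V^*)$. By \eqref{gard} and Gronwall's lemma, $\|u\|_{Q_T}\le C(\|u_0\|_2+\|\Phi\|_T)$. Bounded data are dense, so a solution exists in general. The difference of two solutions has time derivative in $L^2(0,T;\V^*)$, and so vanishes. By the same approximation, it suffices to prove the estimate for bounded data.

\emph{Step 2: the estimate.} Fix a small $t$. For $k\ge\|u_0\|_\infty$, write $u^{(k)}=(u-k)^+$ and
\[
\phi(k)=\sum_i\|\one_{\{u>k\}}\|_{L^{\kappa_i'}(0,t;L^{p_i'}(\nu_i))}\le Ct^b .
\]
Testing with $u^{(k)}$ gives
\[
\tfrac12\tfrac d{dt}\|u^{(k)}\|_2^2+\E(u^{(k)},u^{(k)})=\Phi(u^{(k)})-k\E(1,u^{(k)}),\qquad u^{(k)}(0)=0 .
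\]
Integrate in time. As $t$ is small, the last term of \eqref{gard} is absorbed. H\"older's inequality and \eqref{psob} then give $\|u^{(k)}\|_{Q_t}\le C(\|\Phi\|_T+k)\phi(k)^{1/2}$. Also, \eqref{psob} gives $(h-k)\phi(h)^{1/(2+2\varepsilon)}\le C\|u^{(k)}\|_{Q_t}$ for $h>k$. By Lemma \ref{stamp} on $[k_0,2k_0]$, we have $u\le2k_0$ on $[0,t]$ whenever
\[
k_0\ge\|u_0\|_\infty\qquad\text{and}\qquad k_0\ge C_1(\|\Phi\|_T+k_0)t^\delta .
\]
If $C_1t^\delta\le1/2$, we may take $k_0=\|u_0\|_\infty+2C_1t^\delta\|\Phi\|_T$. The same holds for $-u$. Finitely many repetitions cover $[0,T]$.
\end{proof}

\begin{lemma}\label{init}
If $v\in C_D$, then $\|e^{-tL}v-v\|_\infty\to0$ as $t\to0$. For each $\alpha\in(0,1]$ there is $\delta>0$ such that $\|e^{-tL}v-v\|_\infty\le Ct^\delta\|v\|_{(\alpha)}$ for $0<t\le T$.
\end{lemma}

\begin{proof}
Take $v^\sharp$ from Lemma \ref{approx}(b). The function $e^{-tL}v^\sharp-v^\sharp$ solves \eqref{P} with zero initial value and with data
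\[
F=-A\nabla v^\sharp-\theta v^\sharp,\qquad f=-\eta\cdot\nabla v^\sharp-\lambda v^\sharp,\qquad g=-\beta v^\sharp .
\]
Apply Lemma \ref{bdd} to it, with the pairs $(\infty,p_0)$ and $(\infty,q_0)$, and also to $e^{-tL}(v-v^\sharp)$. We get
\[
\|e^{-tL}v-v\|_\infty\le C\varepsilon+Ct^\delta(\|v\|_\infty+M).
\]
This proves the first claim. For the second, normalize $\|v\|_{(\alpha)}=1$ and take $\varepsilon=r^\alpha$, $M=r^{\alpha-1}$ and $r=t^\delta$.
\end{proof}

\subsection{Proof of Theorem \ref{T2}}

Choose $\lambda_0$ such that $\E+\lambda_0(\cdot,\cdot)_{L^2}$ is coercive, and let $R=(\lambda_0+L)^{-1}$. By (S), $R$ maps $L^2$ into $L^\ell$. By Theorem \ref{T1}, it maps $L^p$ into $C_D^\alpha\subseteq L^\infty$ for some finite $p>2$. By the Riesz--Thorin theorem, on each Lebesgue space between $L^2$ and $L^p$ the operator $R$ lowers the reciprocal of the exponent by at least $\min\{1/2-1/\ell,1/p\}$. So $R^m:L^2\to C_D^\alpha$ is bounded for some integer $m$. The estimate follows from analyticity and the identity $e^{-tL}=R^m(\lambda_0+L)^me^{-tL}$.

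In particular $C_D$ is invariant. Strong continuity is Lemma \ref{init}. Compactness follows because $e^{-tL/2}$ is compact on $L^2(\Omega)$ and bounded from $L^2(\Omega)$ to $C_D$.\hfill$\square$

\subsection{Proof of Theorem \ref{T3}}

Solvability is part of Lemma \ref{bdd}. To prove (a), normalize $\|u_0\|_{(\alpha')}+\|\Phi\|_T=1$, so that $|u|\le C$. For $0<h\le\min\{1,T\}$, put $u^h(t)=e^{-hL}u((t-h)^+)$. We claim that
\[
\|u(t)-u^h(t)\|_\infty\le Ch^\delta,\qquad\|u^h(t)\|_{(\alpha_1)}\le Ch^{-m},
\]
where $\alpha_1$ is the exponent in Theorem \ref{T2}. That theorem gives the second bound. For $t\ge h$, the first is Lemma \ref{bdd} on $[t-h,t]$. For $t<h$, Lemmas \ref{bdd} and \ref{init} place both $u(t)$ and $e^{-hL}u_0$ within $Ch^\delta$ of $u_0$. Consequently,
\[
|u(t,x)-u(t,y)|\le C\big(h^\delta+h^{-m}\rho(x,y)^{\alpha_1}\big),\qquad|u(t,x)|\le C\big(h^\delta+h^{-m}\rho_D(x)^{\alpha_1}\big).
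\]
Optimizing in $h$ gives $\|u(t)\|_{(\alpha_2)}\le C$ with $\alpha_2=\alpha_1\delta/(m+\delta)$. Restarting at time $t$ and using Lemmas \ref{bdd} and \ref{init} again, we get
\[
\|u(t+h)-u(t)\|_\infty\le\|e^{-hL}u(t)-u(t)\|_\infty+Ch^\delta\le Ch^b .
\]
This proves (a).

In general, $u$ is the sum of $e^{-tL}u_0$ and of the solution with zero initial value, to which (a) applies. By Theorem \ref{T2}, the first summand is smooth for $t>0$ with values in $C_D^{\alpha_1}$, and is continuous on $[0,T]$ with values in $C_D$ if $u_0\in C_D$. With Lemma \ref{bdd}, this proves (b) and (c).\hfill$\square$

\section{Necessity of the hypotheses}\label{s6}

\subsection{From regularity to embeddings}

Let $L_0$ be the self-adjoint operator associated with $\E_0$. Since truncations act on $\V$, we have $\|e^{-tL_0}v\|_\infty\le e^{-t}\|v\|_\infty$. For $\nu\in\{dx,\mu\}$ and a Borel set $Z$, let $U_Z\in\V$ solve $\E_0(U_Z,v)=\int_Zv\,d\nu$ for all $v\in\V$.

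\begin{lemma}\label{nec}
Let $1<p\le\infty$ and $0\le a<1$. Suppose that $\|U_Z-e^{-tL_0}U_Z\|_\infty\le Ct^a\nu(Z)^{1/p}$ for all $Z$ and all $0<t\le T$. Then
\begin{equation}\label{weak}
\sup_{k>0}\,k\,\nu(\{|v|>k\})^{1/(2p')}\le C\|v\|_\V^{1-a}\|v\|_2^a\qquad(v\in\V).
\end{equation}
\end{lemma}

\begin{proof}
Put $U=U_Z$ and $W=U-e^{-tL_0}U$. Since $(1-e^{-x})^2+xe^{-2x}\le2(1-e^{-x})$ for $x\ge0$, the spectral theorem gives
\[
\|W\|_\V^2+t\|L_0e^{-tL_0}U\|_2^2\le2\E_0(U,W)=2\int_ZW\,d\nu\le Ct^a\nu(Z)^{1+1/p}.
\]
Therefore
\[
\int_Z|v|\,d\nu=\E_0(W,|v|)+\int_\Omega|v|\,L_0e^{-tL_0}U\le Ct^{a/2}\nu(Z)^{\frac12+\frac1{2p}}\big(\|v\|_\V+t^{-1/2}\|v\|_2\big).
\]
Take $Z=\{|v|>k\}$ and $t=T\|v\|_2^2/\|v\|_\V^2$.
\end{proof}

\begin{prop}\label{SJtoE}
Conditions \textup{(S)} and \textup{(J)} imply \textup{(E)}.
\end{prop}

\begin{proof}
Let $\|f\|_2,\|g\|_{2,\mu}\le1$, and let $u\in\V$ solve $\E_0(u,v)=\int_\Omega fv+\int gv\,d\mu$. By (S), $\|u\|_\V+\|u\|_\ell\le C$ and
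\begin{equation}\label{dual}
\Big|\int_\Omega\nabla u\cdot\nabla v\Big|\le C\|v\|_\V^{1-a}\|v\|_2^a\qquad(v\in\V).
\end{equation}
It suffices to prove that $\|\nabla u\|_{2+\delta}\le C$, uniformly in $f$ and $g$. Indeed, we then have $\E_0(u,v)\le C\|v\|_{W^{1,s}}$ for some $s<2$, and (E) follows on taking the supremum over $f$ and $g$.

For small $r=2^{-n}$, let $\mathcal B_n$ be the finite family of discs of radius $r$ that are centred in $\frac r2\mathbb Z^2$ and meet $\Omega$. With $v_B$ as in \eqref{vB}, put $e_B=|\int\nabla u\cdot\nabla v_B|$. Choose signs so that $W=\sum_{B\in\mathcal B_n}\pm v_B$ satisfies $\int\nabla u\cdot\nabla W=\sum_{B\in\mathcal B_n}e_B$. Partition the plane into squares of side $r^\gamma$, and write $W=\sum_jW_j$ by grouping the discs whose centres lie in the same square. The discs $2B$ have bounded overlap, so
\[
\|\nabla W\|_2^2+\sum_j\|\nabla W_j\|_2^2\le C .
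\]
Each $W_j$ vanishes outside a disc of radius $Cr^\gamma$ about its square, and these discs also have bounded overlap. By \eqref{small},
\[
\|W\|_2^2\le C\sum_j\|W_j\|_2^2\le Cr^b\sum_j\|\nabla W_j\|_2^2\le Cr^b .
\]
Now \eqref{dual} gives $\sum_{B\in\mathcal B_n}e_B\le Cr^b$, with a smaller $b$.

The function $H_n=r^{-2}\sum_{B\in\mathcal B_n}e_B\one_B$ thus has $L^1$-norm at most $Cr^b$ and $L^\infty$-norm at most $Cr^{-2}$. Hence $H=\sum_nH_n$ has bounded norm in $L^{1+\varepsilon}$ for a small $\varepsilon>0$. A disc $B'$ that meets $\Omega$ and has radius in $(r/4,r/2]$ lies in some $B\in\mathcal B_n$ with $2B\subseteq10B'$. So \eqref{cacc}, with $A$ the identity, gives
\[
\fint_{B'}|\nabla u|^2\le C\Big(\fint_{10B'}|\nabla u|\Big)^2+C\fint_{10B'}H
\]
for all small discs $B'$. Covering a disc by boundedly many discs that are ten times smaller and centred in it, we may replace the factor $10$ by $2$. Lemma \ref{gehring} finishes the proof.
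\end{proof}

\subsection{Proof of Theorem \ref{T4}}

(a) Propositions \ref{EtoSJ} and \ref{SJtoE} give (i)$\Leftrightarrow$(ii), and Theorem \ref{T3} gives (i)$\Rightarrow$(iv).

(iv)$\Rightarrow$(iii). Let $U$ solve the stationary model problem with data $f,g$ of norm at most one in $L^{\max\{p,q\}}$. Then $u(t)=U-e^{-tL_0}U$ solves the time-dependent one, so $\|u(T)\|_\infty\le C$. Since $U=\sum_{n\ge0}e^{-nTL_0}u(T)$, we get $\|U\|_\infty\le C$. The function $tU$ solves the model problem with data $U+tf$ and $tg$. Hence $\|U\|_{(\alpha)}\le C$.

(iii)$\Rightarrow$(ii). We have $\|U_Z\|_{(\alpha)}\le C\nu(Z)^{1/p}$ for both measures. Lemma \ref{nec} with $\nu=dx$ and $a=0$ embeds $\V$ into a Lebesgue space with exponent above $2$. Interpolation with $L^2$ gives the part of (S) concerning $dx$. The semigroup $e^{-tL_0}$ does not involve $\mu$, so we may apply Lemma \ref{init} to it with the zero measure in place of $\mu$. This gives the hypothesis of Lemma \ref{nec} for $\nu=\mu$ and some $a>0$. Since $2p'>2$, (S) follows.

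Let $P=P(\sigma)$ be free, with $r$ and $x_0$ as in \eqref{vs}, and let $U=U_P$ for $\nu=dx$. Then $\|U\|_{(\alpha)}\le C|P|^{1/p}$. By Lemma \ref{approx}(b), there is $U^\sharp\in\V$ with $|U-U^\sharp|\le Cr^\alpha$ and $|\nabla U^\sharp|\le Cr^{\alpha-1}$. Test the equation for $U$ with $\zeta^2(U-U^\sharp)$, where $\zeta=1$ on $B(x_0,2r)$, $\zeta=0$ outside $B(x_0,3r)$, and $|\nabla\zeta|\le1/r$. Young's inequality gives $\int_{B(x_0,2r)}|\nabla U|^2\le Cr^{2\alpha}$. Thus
\[
|P|-4\pi r^2\le\int_Pv_\sigma=\E_0(U,v_\sigma)\le Cr^\alpha+C|P|^{1+1/p}.
\]
By (P3) the last term is absorbed for small $r$, and Lemma \ref{area} gives (J).

(b) Sufficiency is Theorem \ref{T3}. For necessity, let $(\kappa,p,\nu)$ stand for either of the two triples. Apply \eqref{H} to the datum $\one_{(0,t)}\one_Z$. This gives
\[
\|U_Z-e^{-tL_0}U_Z\|_\infty\le Ct^{\alpha+1/\kappa}\nu(Z)^{1/p},
\]
so \eqref{weak} holds for some $a\in(1/\kappa,1)$. Let $\|v\|_\V=1$. By (S), $\|(|v|-k)^+\|_2\le Ck^{1-\ell/2}$. Applying \eqref{weak} to $(|v|-k)^+$ gives
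\[
\nu(\{|v|>2k\})^{1/(2p')}\le Ck^{-1-a(\ell/2-1)}.
\]
So $\V\hookrightarrow L^{\ell_1}(\nu)$ for some $\ell_1>2p'$. Interpolating this with \eqref{weak} gives \eqref{adm} with a Lebesgue exponent slightly above $2p'$ and a power as close to $a$ as we wish. Hence $(\kappa,p)$ is admissible.

(c) Assume (W). For any $x,y$, either $\rho(x,y)\le C|x-y|^\gamma$, or both $\rho_D(x)$ and $\rho_D(y)$ obey this bound. So $C_D\subseteq C(\overline\Omega)$ and $C_D^\alpha\hookrightarrow C^{0,\alpha\gamma}(\overline\Omega)$, which proves sufficiency.

The proof of (iv)$\Rightarrow$(iii) works equally for the Euclidean norm, so assume the Euclidean version of (iii). Since $|x-y|\le\rho(x,y)$, Lemma \ref{approx}(a) and part (a) give (E). The proof of Theorem \ref{T2}, with $\lambda_0=0$, gives $\|e^{-tL_0}v\|_{C^{0,\alpha}(\overline\Omega)}\le Ct^{-m}\|v\|_2$. Fix $x,y$, and put $h=\min\{\rho(x,y),\rho_D(x)\}$ and $v=(h-\rho(x,\cdot))^+$. Then $v\le\rho_D$ by the triangle inequality, so $\|v\|_{(1)}\le C$. By Lemma \ref{init},
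\[
h=v(x)-v(y)\le Ct^\delta+Ct^{-m}|x-y|^\alpha
\]
for all small $t$. Optimizing in $t$ gives (W).\hfill$\square$

\subsection{Proof of Theorem \ref{T5}}

The first assertions are Proposition \ref{tree}.

(a) The energy space of \cite{SV} consists of the functions $u\in H^1(\Omega)$ that vanish on the base and on all walls. It contains $H_0^1(\Omega)$. Conversely, every hexagon has a wall, so such a $u$ satisfies $\|u\|_{L^2(Y_\omega)}\le C\tau^{|\omega|}\|\nabla u\|_{L^2(Y_\omega)}$. Put $\xi_n=1-\sum_{|\omega|=n}\zeta_\omega$. Then
\[
\|u\nabla\xi_n\|_2^2\le C\sum_{|\omega|=n}\|\nabla u\|^2_{L^2(Y_\omega)}\to0,
\]
so $\xi_nu\to u$ in $H^1(\Omega)$. Each $\xi_nu$ is supported in the polygon formed by the generations up to $n$, and has zero trace on its boundary. Hence $u\in H^1_0(\Omega)$.

This is the case $D=\hG$, in which all traces vanish. Here $\rho_D(x)=\dist(x,\partial\Omega)$, and $\rho(x,y)=|x-y|$ whenever $|x-y|<\rho_D(x)$. This gives (W) with $\gamma=1$, and the description of $C_D$.

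(b) The necessity of \eqref{new} follows from Proposition \ref{tree} and Theorem \ref{T4}(b). For $\tau<\tau^*$, (W) was noted in Section \ref{ram}. Let $\tau=\tau^*$. The function $\zeta_1$ belongs to $C_D$ by Lemma \ref{approx}(a). It equals one on $G_1(\Omega)\setminus Y_1$ and zero on $G_2(\Omega)$, so it has no limit at a point of $G_1(\Gamma^\infty)\cap G_2(\Gamma^\infty)$.

Suppose that $u(t)\in C(\overline\Omega)$ for all $t$ and all $f\in C_c^\infty(\Omega)$. The pair $(\infty,2)$ is $dx$-admissible, so by Lemma \ref{bdd} and density the same is true for $f=\zeta_1$. But then $u(t)/t=t^{-1}\int_0^te^{-t'L}\zeta_1\,dt'$ converges uniformly to $\zeta_1$ as $t\to0$, by Theorem \ref{T2}. This puts $\zeta_1$ in $C(\overline\Omega)$, a contradiction.\hfill$\square$

\end{document}
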